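\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Hil}{\mathfrak{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{^{(0)}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cst}{\mathrm{C}^{*}}
\newcommand{\norm}[1]{\lVert #1\rVert}
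\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\newcommand{\fix}[1]{\medskip\noindent$\blacktriangleright$\kern 12pt\textbf{#1}, }

\title{When equivalent Fell bundles have isomorphic $\cst$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An equivalence of Fell bundles yields an imprimitivity bimodule between their $\cst$-algebras. We determine when such a bimodule comes from an isomorphism. The base may be a connected locally compact group, a Lie groupoid with connected fibres, or any member of a wider class of topological groupoids. The answer is that the whole obstruction sits over the fixed points of the actions on the primitive ideal spaces of the unit algebras: every trivialization there extends to a global one. The unit algebras need only be separable. In particular, if no primitive ideal is fixed, then the $\cst$-algebra of the bundle is stable. It also follows that a subquotient of a twisted groupoid $\cst$-algebra in this class is stable if and only if it has no finite-dimensional representation, and that a Morita equivalence between the $\cst$-algebras of two connected groups comes from an isomorphism if and only if it preserves the dimensions of irreducible representations.
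\end{abstract}

\maketitle

\section{Introduction}

Suppose $\cB$ is a Fell bundle over a locally compact groupoid $\cG$, and let $A=\Gamma_0(\cG\z;\cB)$ be its \emph{unit algebra}. The groupoid does not act on $A$. However, each fibre $B(\gamma)$ is an imprimitivity bimodule, and the Rieffel correspondences
\[
 \Prim B(s(\gamma))\to\Prim B(r(\gamma)),\qquad P\mapsto\gamma\cdot P,
\]
combine to a continuous action of $\cG$ on $\Prim A$ \cite{IW}. We call a primitive ideal, or a unit of $\cG$, \emph{fixed} if its orbit is a single point. The fixed units form a closed invariant set
\[
 F=\{u\in\cG\z : s(\gamma)=u\text{ whenever }r(\gamma)=u\},
\]
and every fixed primitive ideal lies over $F$.

Fell bundles are usually compared by means of equivalences, and there is a general way to produce these.

\begin{theorem}[motivation; {\cite{Duw}, \cite[Theorem 6.4]{MW}}]\label{thm:motivation}
Let $\cB$ be a Fell bundle over $\cH$, and let $\cM$ be a $\cB$-demi-equivalence over a principal $\cH$-space $X$. Up to isomorphism, there is exactly one Fell bundle $\K(\cM_\cB)$ over $X\times_\cH X\op$ that is equivalent to $\cB$ via $\cM$. A completion of $\Gamma_c(X;\cM)$ is an imprimitivity bimodule between $\cst(\K(\cM_\cB))$ and $\cst(\cB)$.
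\end{theorem}

This pins down the new bundle up to isomorphism, but its $\cst$-algebra only up to Morita equivalence. Call a $D_1$--$D_2$-imprimitivity bimodule \emph{trivial} if it is isomorphic to $D_2$ as a right Hilbert module, which is to say that it comes from a $*$-isomorphism $D_1\to D_2$. We ask when an imprimitivity bimodule between Fell bundle $\cst$-algebras is trivial.

For separable algebras, this is automatic if both are stable \cite{BGR}, and there are classical situations in which they are. Green \cite{Gr} identified the imprimitivity algebra of a homogeneous space as a tensor product with the compact operators, and showed that the simple subquotients of the $\cst$-algebra of a connected group are finite-dimensional or stable. For groupoids there is the following result, which is due to Hilsum and Skandalis in the case of foliations and to Debord and Skandalis in general.

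\begin{theorem}[motivation; \cite{HS,DS}]\label{thm:DS}
If a Lie groupoid has no orbit of dimension zero, then its $\cst$-algebra is stable.
\end{theorem}

Crossed products by flows of finite Rokhlin dimension are also stable \cite{HSWW}, and this has recently been extended to residually compact groups \cite{CFW}.

A general answer has to overcome two difficulties. First, the motion that ought to cause stability may be invisible on $\cG\z$. Over a group, all of it takes place in $\Prim A$, which need not carry a single non-constant continuous function. Second, in the presence of fixed points the algebras are typically not stable, and one cannot simply treat an ideal and its quotient separately: even an extension of one stable algebra by another can fail to be stable \cite{Ro}.

\begin{definition}\label{def:admissible}
We call $\cG$ \emph{admissible} if
\begin{enumerate}[leftmargin=1.5cm,label=\textup{(G\arabic*)}]
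\item\label{G1} each fibre $u\cG=r^{-1}(u)$ is connected;
\item\label{G2} each unit outside $F$ has a neighbourhood basis in $\cG$ of open sets $V$ all of whose slices $vV=V\cap v\cG$ are connected or empty; and
\item\label{G3} $F$ has finite covering dimension.
\end{enumerate}
\end{definition}

Connected locally compact groups are admissible, and so are Lie groupoids with connected fibres. Outside $F$, neither a smooth structure nor a bound on the dimension is required.

\begin{definition}\label{def:mobile}
Let $\rho$ be an irreducible representation of $\cst(\cB)$, and let $\pi$ be the associated representation of $A$. We call $\rho$ \emph{mobile} if
\begin{enumerate}[leftmargin=1.5cm,label=\textup{(M\arabic*)}]
\item\label{M1} the fixed primitive ideals in $\Prim\pi(A)$ are not dense in $\Prim\pi(A)$; or
\item\label{M2} $\pi$ is an infinite multiple of an irreducible representation whose image contains the compact operators.
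\end{enumerate}
\end{definition}

If no primitive ideal is fixed, then every irreducible representation is mobile. For a line bundle over an admissible groupoid, `mobile' turns out to mean `infinite-dimensional' (Corollary~\ref{cor:findim}). Our main result says that mobile representations never obstruct triviality. It is stated for arbitrary quotients, so it covers the full and the reduced algebras at once.

\begin{theorem}[Isomorphism Theorem]\label{thm:iso}
For $i=1,2$, let $\cB_i$ be a Fell bundle over an admissible groupoid and $D_i$ a quotient of $\cst(\cB_i)$. Let $\bX$ be any $D_1$--$D_2$-imprimitivity bimodule. Let $J\subseteq D_2$ be the intersection of the kernels of those irreducible representations $\rho$ for which $\rho$ or $\bX\text{-}\mathrm{Ind}\,\rho$ fails to be mobile. Then every isomorphism of right Hilbert modules $\bX/\bX J\to D_2/J$ lifts to an isomorphism $\bX\to D_2$. In particular, $\bX$ is trivial if and only if $\bX/\bX J$ is trivial.
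\end{theorem}

It rests on the following relative form of stability.

\begin{theorem}[Absorption Theorem]\label{thm:absorb}
Let $\cB$ be a Fell bundle over an admissible groupoid, $D$ a quotient of $\cst(\cB)$, and $J$ an ideal of $D$ all of whose irreducible representations are mobile. Then
\[
 D\cong D\oplus\ell^2(J)\qquad\text{as right Hilbert $D$-modules},
\]
and $J$ is stable. In particular, $\cst(\cB)$ is stable if no primitive ideal of $A$ is fixed.
\end{theorem}

To my knowledge, the last assertion is new even for crossed products by $\R$. For Hausdorff groupoids, the theorem contains Theorem~\ref{thm:DS}. It also gives a necessary and sufficient condition for stability in the twisted and the reduced cases, where the condition of Theorem~\ref{thm:DS} is not necessary: as noted in \cite{DS}, $\cst_r(\mathrm{PSL}_2(\R))$ is stable. The connectedness assumptions cannot simply be omitted (Example~\ref{ex:profinite}).

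\medskip

Section~\ref{sec:absorbed} shows that absorption can be verified on countably many sets of pure states, one set at a time. This lets us combine two unrelated arguments. In Section~\ref{sec:moving}, a sampling argument deals with the units outside $F$. In Section~\ref{sec:fixed}, we turn the motion of a primitive ideal into a positive commutator estimate, which deals with the isotropy groups over $F$. The two theorems are proved in Section~\ref{sec:proofs} and applied in Section~\ref{sec:applications}. An appendix contains a lemma on projective representations.

\subsection{Assumptions, conventions, and notation}

Groups, groupoids, and principal spaces are second countable, locally compact, and Hausdorff. Groupoids carry a left Haar system $\{\lambda^u\}$, so $r$ and $s$ are open. The isotropy group at $u$ is $\cG(u)$. Fell bundles are upper semicontinuous, saturated, and separable, as in \cite{MW}.

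The norm of $\cst(\cB)$ is dominated on $\Gamma_c(\cG;\cB)$ by the $I$-norm. Both $A$ and $C_b(\cG\z)$ act on $\cst(\cB)$ by multipliers, the latter by
\[
 (hf)(\gamma)=h(r(\gamma))f(\gamma),\qquad (fh)(\gamma)=h(s(\gamma))f(\gamma).
\]
If $Z\subseteq\cG\z$ is closed and invariant, then restriction $\cst(\cB)\to\cst(\cB|_Z)$ is surjective, and its kernel is the closure of the compactly supported sections over $\cG\z\setminus Z$; see \cite{IW} and \cite[Lemma 9]{SW1}. In particular, $\cst(\cB|_F)$ is a $C_0(F)$-algebra with fibres $\cst(\cB|_{\cG(u)})$.

Ideals are closed and two-sided. Irreducible representations of a subquotient are regarded as representations of the whole algebra. We write $\K$ for the compact operators on $\ell^2$.

\section{Absorbed ideals}\label{sec:absorbed}

\fix{Throughout this section} $D$ is a separable $\cst$-algebra, and $(e_k)_{k\geq1}$ is an approximate unit of positive contractions with $e_{k+1}e_k=e_k$.

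\begin{definition}
We say that $D$ \emph{absorbs} an ideal $J$ if $\ell^2(J)$ is isomorphic to an orthogonal direct summand of the right Hilbert module $D$, or equivalently, if $D\cong D\oplus\ell^2(J)$.

An element $x\in D$ lies \emph{beyond $k$} if $e_kx=0$ and $e_lx=x$ for some $l$. A set $S$ of states of $D$ \emph{escapes} if, for every $k$, there is an $x$ beyond $k$ such that $\varphi(x^*x)>0$ for all $\varphi\in S$.
\end{definition}

For all $y\in D$ and all $l$, the element $e_l(1-e_{k+1})y$ lies beyond $k$. We will often choose elements recursively as follows. Take $x_1$ beyond $k_1$, pick $k_2>k_1$ with $e_{k_2}x_1=x_1$, take $x_2$ beyond $k_2$, and so on. We call such a sequence \emph{stacked}. It satisfies $x_i^*x_j=0$ for $i\neq j$, its partial sums lie beyond $k_1$, and each $e_k$ annihilates all but finitely many of its terms.

\begin{lemma}\label{lem:escape}
Escaping sets have the following properties.
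\begin{enumerate}[leftmargin=1.5cm,label=\textup{(ES\arabic*)}]
\item\label{ES1} If for each $k$ there is $y\in D$ with $\inf_{\varphi\in S}\varphi(y^*(1-e_k)^2y)>0$, then $S$ escapes.
\item\label{ES2} A set of states of a quotient of $D$ escapes in that quotient, with respect to the image of $(e_k)$, if and only if it escapes in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{ES1}, take $y$ for the index $k+1$ and use $e_l(1-e_{k+1})y$ with $l$ large. For \ref{ES2}, the image of an element beyond $k$ lies beyond $k$. Conversely, if $y$ lifts an element beyond $k+1$, then so does $e_l(1-e_{k+1})y$ for large $l$.
\end{proof}

For $J=D$, the equivalence of the first two conditions below is a form of the stability criterion of Hjelmborg and R{\o}rdam \cite{HR}. Absorption itself is considered in \cite{CRS}. The third condition is the one we will verify.

\begin{proposition}\label{prop:criterion}
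For an ideal $J$ of $D$, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $D$ absorbs $J$.
\item For all $b\in J_+$, $\epsilon>0$, and $k$, there is $x\in J$ beyond $k$ with $\norm{x^*x-b}<\epsilon$.
\item The pure states of $D$ that do not vanish on $J$ are covered by countably many escaping sets.
\end{enumerate}
If they hold, then $J$ is stable.
\end{proposition}

\begin{proof}
(1)$\implies$(2). Let $T\colon\ell^2(J)\to D$ be an adjointable isometry, and let $y_n$ be the image of the sequence with $b^{1/2}$ in position $n$ and zeros elsewhere. Then $y_n^*y_n=b$, so $y_n\in J$. Moreover, $e_{k+1}y_n=(T^*e_{k+1})_n^*\,b^{1/2}\to0$. Take $x=e_l(1-e_{k+1})y_n$ with first $n$ and then $l$ large.

(2)$\implies$(1). If $\norm{x^*x-b}<1$, then $(b-1)_+=(xd)^*(xd)$ for some $d\in D$ \cite[Lemma 2.2]{KR}, and $xd$ lies beyond $k$ if $x$ does. Let $b_0\in J$ be a strictly positive contraction, and let $(f_j)_j$ be a locally finite partition of unity on $(0,1]$ by compactly supported functions. Each $f_j(b_0)$ has the form $(b-1)_+$ with $b\in J_+$. After enumerating the pairs $(n,j)$, we can therefore choose a stacked family $x_{n,j}\in J$ with $x_{n,j}^*x_{n,j}=f_j(b_0)$. The partial sums of $\sum_jf_j(b_0)$ form an approximate unit of $J$, so
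\[
 T\colon\ell^2(J)\to D,\qquad T((c_n)_n)=\sum\nolimits_{n,j}x_{n,j}c_n,
\]
is a well-defined isometry. For $d\in e_kD$, only finitely many $x_{n,j}^*d$ are non-zero. Hence $T^*d=(\sum_jx_{n,j}^*d)_n$ defines an adjoint on a dense submodule, and it extends to $D$ by continuity.

(2)$\implies$(3). If $b\in J$ is strictly positive, then the sets $\{\varphi:\varphi(b)>1/n\}$ escape and cover the states in question.

(3)$\implies$(2). Let $S_1,S_2,\dots$ be the escaping sets. Choose a stacked sequence $(x_n)$, starting beyond $k$, such that $\norm{x_n}\leq2^{-n}$ and $\varphi(x_n^*x_n)>0$ for $\varphi\in S_n$. Put $c=\sum_nx_n^*x_n$. Every pure state that vanishes at $c$ vanishes on $J$. A closed left ideal is the intersection of the left kernels of the pure states that vanish on it \cite[Theorem 3.10.7]{Ped}, so $J\subseteq\overline{Dc}$. Taking adjoints, we see that $b^{1/2}$ is a limit of elements $c^{1/2}d$ with $d\in J$. Fix such a $d$ with $\norm{d^*cd-b}<\epsilon$. Then $x=(x_1+\dots+x_m)d$ works for large $m$.

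Finally, a summand of $D$ isomorphic to $\ell^2(J)$ lies in $J$. So $J\cong J\oplus\ell^2(J)\cong\ell^2(J)$ by Kasparov's Stabilization Theorem, and $J$ is stable.
\end{proof}

For $J=D$, the next lemma is \cite[Proposition 3.4]{HRW}.

\begin{lemma}\label{lem:glue}
Suppose $D$ is a $C_0(Z)$-algebra, where $Z$ is second countable and finite-dimensional. If every fibre $D(u)$ absorbs the image of the ideal $J$, then $D$ absorbs $J$.
\end{lemma}

\begin{proof}
Fix a strictly positive $b\in J$ and $\epsilon>0$. For compact $Y\subseteq Z$, let $S(Y)$ be the set of pure states $\varphi$ that factor through a fibre over $Y$ and satisfy $\varphi(b)>\epsilon$. By Proposition~\ref{prop:criterion}, it suffices to show that $S(Y)$ escapes. We use induction on $\dim Y$, starting with $Y=\emptyset$.

Fix $k$. By Proposition~\ref{prop:criterion}(2) and the lifting in the proof of \ref{ES2}, each $u\in Y$ admits an $x\in D$ beyond $k$ with $\norm{(x^*x-b)(u)}<\epsilon$. This inequality persists near $u$. So we can cover $Y$ by relatively open sets $O_1,\dots,O_m$, whose boundaries in $Y$ have dimension less than $\dim Y$, and find $x_i$ beyond $k$ with $\norm{(x_i^*x_i-b)(u)}<\epsilon$ for $u\in O_i$.

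The sets $O_i'=O_i\setminus\bigcup_{j<i}\overline{O_j}$ are disjoint and relatively open. The compact set $Y'=Y\setminus\bigcup_iO_i'$ lies in the union of the boundaries, so $\dim Y'<\dim Y$. Choose $\chi_i\in C_0(Z)_+$ with $\{\chi_i>0\}\cap Y=O_i'$. Then $x=\sum_i\chi_ix_i$ lies beyond $k$, and $\varphi(x^*x)>0$ for $\varphi\in S(Y)\setminus S(Y')$. By induction, there is $x'$ such that $(x,x')$ is stacked and $\varphi(x'^*x')>0$ for $\varphi\in S(Y')$. The element $x+x'$ works for $S(Y)$.
\end{proof}

\section{Absorption: Moving units}\label{sec:moving}

\fix{Throughout this section} $\cG$ satisfies \ref{G1} and \ref{G2}, $D=\cst(\cB)$, and $(e_k)$ is as in Section~\ref{sec:absorbed}.

\medskip

Let $\Omega$ be an open neighbourhood of $\cG\z$ in $\cG$. We say that $h\in C_b(\cG\z)_+$ \emph{samples} a set $Y\subseteq\cG\z$ \emph{through $\Omega$} if each $v\in Y$ is the range of some $\gamma\in\Omega$ with $h(s(\gamma))>0$. Our first lemma says that a section $f$ can almost be recovered from $hf$, provided that $h$ samples finely enough.

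\begin{lemma}\label{lem:sample}
Let $f\in\Gamma_c(\cG;\cB)$ and $\epsilon>0$. There is an open neighbourhood $\Omega$ of $\cG\z$ with the following property. To each pair $(\chi,h)$, where $\chi\in C_c(\cG\z)_+$ and $h$ samples $\supp\chi$ through $\Omega$, one can assign $g_{\chi,h}\in\Gamma_c(\cG;\cB)$ in such a way that
\[
 \Bigl\|\sum\nolimits_i(\chi_i-g_{\chi_i,h_i}h_i)f\Bigr\|\leq\epsilon
\]
for all finite families of such pairs with $\sum_i\chi_i\leq1$.
\end{lemma}

\begin{proof}
Let $C$ be a compact neighbourhood of $r(\supp f)$ in $\cG$, and put $K=C\cdot\supp f$. Choose $M$ such that $\norm{g}_I\leq M\norm{g}_\infty$ for all sections $g$ supported in $K$. Take a suitable element of an approximate unit of $A$, extend it to $\cG$ \cite[Proposition A.5]{MW}, and cut it off. This gives $b\in\Gamma_c(\cG;\cB)$, supported in $C$, with $\norm{b(r(\gamma))f(\gamma)-f(\gamma)}<\epsilon/M$ for all $\gamma$. The set
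\[
 \bigl\{(\eta,\gamma)\in\cG\times K: r(\eta)=r(\gamma),\ \norm{b(\eta)f(\eta^{-1}\gamma)-f(\gamma)}\geq\epsilon/M\bigr\}
\]
is closed. Since $K$ is compact, its projection to $\cG$ is closed, and this projection misses $\cG\z$. Let $\Omega$ be its complement.

Given $(\chi,h)$, there is $\kappa\in C_c(\cG)_+$, supported in $\Omega\cap\{h\circ s>0\}$, with $\int\kappa\,d\lambda^v>0$ for $v\in\supp\chi$. After multiplying $\kappa$ by a function of the range, we may assume that $\int\kappa\,d\lambda^v=\chi(v)$ for all $v$. Put $g_{\chi,h}=(\kappa/h\circ s)\,b$, so that $g_{\chi,h}h$ is the pointwise product $\kappa b$. The section to be estimated is then
\[
 \gamma\mapsto\int\sum\nolimits_i\kappa_i(\eta)\bigl(f(\gamma)-b(\eta)f(\eta^{-1}\gamma)\bigr)\,d\lambda^{r(\gamma)}(\eta).
\]
It is supported in $K$, and its supremum norm is at most $\epsilon/M$.
\end{proof}

Call an open set $W\subseteq\cG\z$ \emph{$\Omega$-thin} if each $w\in W$ is the range of some $\gamma\in\Omega$ with $s(\gamma)\notin W$.

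\begin{lemma}\label{lem:thin}
For each $k$, there is an open neighbourhood $\Omega'$ of $\cG\z$ with the following property. If $W$ is $\Omega'$-thin, $h\in C_c(W)$, and $d\in D$, then $hd$ is a norm limit of products $zx$ with $z\in D$ and $x$ beyond $k$.
\end{lemma}

\begin{proof}
Represent $D$ faithfully and non-degenerately on a Hilbert space. Choose a self-adjoint $c\in\Gamma_c(\cG;\cB)$ with $\norm{c-e_{k+2}}\leq1/4$, so that $\norm{e_{k+1}(1-c)}\leq1/4$. Put $e=\min(2c,1)$. For each vector $\zeta$, the vector $(1-e)\zeta$ lies in the spectral subspace $c\leq1/2$. It therefore equals $(1-c)\zeta'$ with $\norm{\zeta'}\leq2\norm{(1-e)\zeta}$. Thus $\norm{e_{k+1}(1-e)\zeta}\leq\frac12\norm{(1-e)\zeta}$, and so
\begin{equation}\label{eq:highpass}
 \norm{(1-e)\zeta}\leq2\norm{(1-e_{k+1})(1-e)\zeta}.
\end{equation}

Let $\Omega'$ be given by Lemma~\ref{lem:sample} for $c$ and $\epsilon=1/4$, and let $W$ and $h$ be as in the statement. Choose $\chi\in C_c(W)$ with $0\leq\chi\leq1$ and $\chi h=h$. As $W$ is $\Omega'$-thin, $1-\chi$ samples $\supp\chi$ through $\Omega'$. So the multiplier $R=\chi-g_{\chi,1-\chi}(1-\chi)$ satisfies $\norm{Rc}\leq1/4$ and $Rh=h$. Since $e^2\leq4c^2$, we get $\norm{Re}\leq1/2$. For $\zeta$ in the range of $h$, it follows that
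\[
 \norm{\zeta}=\norm{R\zeta}\leq\tfrac12\norm{\zeta}+\norm{R}\norm{(1-e)\zeta}.
\]
Together with \eqref{eq:highpass}, this shows that $y=(1-e_{k+1})(1-e)hd$ satisfies $(hd)^*(hd)\leq16\norm{R}^2y^*y$. Hence $hd\in\overline{Dy}$. Finally, $y=\lim_le_ly$, and each $e_ly$ lies beyond $k$.
\end{proof}

It remains to find sets that are thin at an arbitrarily fine scale and yet sample at a given coarse one. This is where connectedness enters.

\begin{lemma}\label{lem:stripes}
Let $\Omega$ be an open neighbourhood of $\cG\z$, and let $u\in\cG\z\setminus F$. Then $u$ has a compact neighbourhood $Y$ in $\cG\z$ with the following property. For each open neighbourhood $\Omega'$ of $\cG\z$, there are an $\Omega'$-thin set $W$ and a function $h\in C_c(W)_+$ that samples $Y$ through $\Omega$.
\end{lemma}

\begin{proof}
Choose an open neighbourhood $V\subseteq\Omega$ of $u$ with connected slices and $r(V)\cap F=\emptyset$. If $s$ were constant on $uV$, then $\cG(u)$ would be open and closed in $u\cG$, and \ref{G1} would give $u\in F$. So there is a continuous $a\colon\cG\z\to\R$ such that $a\circ s$ is not constant on $uV$. Since $r$ is open, $a\circ s$ is not constant on $vV$ for any $v$ in some compact neighbourhood $Y$ of $u$.

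Now let $\Omega'$ be given, and let $v\in Y$. As $vV$ is connected, there is $\eta\in vV$ such that $a\circ s$ is constant on no neighbourhood of $\eta$ in $v\cG$. Put $w=s(\eta)$, which is not in $F$. Left multiplication by $\eta$ shows that $a\circ s$ is constant on no neighbourhood of $w$ in $w\cG$. Choose open neighbourhoods $U$ of $\eta$ and $V'$ of $w$, the latter with connected slices, such that $UV'\subseteq\Omega$ and $V'^{-1}V'\subseteq\Omega'$. Since $r$ is open, we may shrink $U$ and find $\theta>0$ such that
\begin{equation}\label{eq:interval}
 a(s(\eta'V'))\text{ is an interval of length greater than $\theta$ for each }\eta'\in U.
\end{equation}
By compactness, there are finitely many such pairs $(U_j,V_j')$ with $Y\subseteq\bigcup_jr(U_j)$, and we may use the same $\theta$ for all of them. Define the open set
\[
 W=\bigcup\nolimits_js(U_jV_j')\setminus a^{-1}(\theta\Z).
\]

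Each point of $W$ is of the form $s(\gamma)$ with $\gamma\in\eta'V_j'$ and $\eta'\in U_j$. By \eqref{eq:interval}, there is $\gamma'\in\eta'V_j'$ with $a(s(\gamma'))\in\theta\Z$. Then $\gamma^{-1}\gamma'\in\Omega'$ has range $s(\gamma)$, and its source lies outside $W$. So $W$ is $\Omega'$-thin.

Each point of $Y$ is of the form $r(\eta')$ with $\eta'\in U_j$. By \eqref{eq:interval}, some element of $\eta'V_j'\subseteq\Omega$ has its source in $W$. Since $Y$ is compact and $r$ is open, some $h\in C_c(W)_+$ samples $Y$ through $\Omega$.
\end{proof}

\begin{proposition}\label{prop:moving}
The algebra $\cst(\cB)$ absorbs the kernel of $\cst(\cB)\to\cst(\cB|_F)$.
\end{proposition}

\begin{proof}
Let $f\in\Gamma_c(\cG;\cB)$ with $r(\supp f)\cap F=\emptyset$, and let $\epsilon>0$. Countably many such $f$ are dense in the kernel. By Proposition~\ref{prop:criterion}, it therefore suffices to show that $\{\varphi:\varphi(f^*f)>4\epsilon^2\}$ escapes.

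Take $\Omega$ from Lemma~\ref{lem:sample}. Cover $r(\supp f)$ by the interiors of sets $Y_1,\dots,Y_m$ as in Lemma~\ref{lem:stripes}. Choose $\chi_i\geq0$ supported in $Y_i$, with $\sum_i\chi_i\leq1$ and $\sum_i\chi_if=f$.

Given $k=k_1$, we construct a stacked sequence $x_1,\dots,x_m$. Once $k_i$ is known, Lemma~\ref{lem:thin} provides a neighbourhood $\Omega'$. For it, Lemma~\ref{lem:stripes} provides a function $h_i$ that is supported in an $\Omega'$-thin set and samples $Y_i$ through $\Omega$. So there are $z_i\in D$ and $x_i$ beyond $k_i$ with $\norm{g_{\chi_i,h_i}h_if-z_ix_i}\leq\epsilon/m$.

By Lemma~\ref{lem:sample}, $\norm{f-\sum_iz_ix_i}\leq2\epsilon$. The element $x=\sum_ix_i$ lies beyond $k$, and $x^*x=\sum_ix_i^*x_i$. If $\varphi(x^*x)=0$, then every $z_ix_i$ lies in the left kernel of $\varphi$, and so $\varphi(f^*f)\leq4\epsilon^2$.
\end{proof}

\section{Absorption: Fixed units}\label{sec:fixed}

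Over a fixed unit, we are left with a Fell bundle over a connected group. The stabilization trick turns it into a group action, but at the cost of tensoring with $\K$, which erases the property we are after. We must therefore keep track of a corner, and this corner is not invariant under the action.

\fix{For the next two results} $\beta$ is a strongly continuous action of $\R$ on a separable $\cst$-algebra $C$, its generator is $\delta$, and $p\in M(C)$ is a full projection. We write $\norm{\cdot}_P$ for the norm modulo an ideal $P$.

\medskip

Fix a countable set of positive elements of $\dom\delta$ that is dense among all such elements in the graph norm. A \emph{test triple} $(a,\mu,L)$ consists of an element $a$ of this set and rational numbers $\mu>\norm{a-ap}$ and $L\neq0$. The second inequality in the next lemma is modelled on Mourre's positive commutator estimate \cite{Mo}.

\begin{lemma}\label{lem:mourre}
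If $P\in\Prim C$ is not fixed by $\beta$, then there is a test triple such that
\begin{equation}\label{eq:mourre}
 \norm{a}_P>\mu\qquad\text{and}\qquad L\,\delta(a)\geq a-\mu\quad\text{in the unitization of }C/P.
\end{equation}
\end{lemma}

\begin{proof}
As $p$ is full, there is a positive $b_0\in pCp$ with $\norm{b_0}_P=1$. The stabilizer of $P$ is a proper subgroup of $\R$. So we can choose $t_1>0$ such that $Q=\beta_{-t_1}(P)\neq P$ and $\norm{\beta_t(b_0)-b_0}<1/4$ for $0\leq t\leq t_1$.

We claim that some positive $b$ with $\norm{b-b_0}<1/4$ satisfies $\norm{b}_P\neq\norm{b}_Q$. This is clear unless $\norm{b_0}_Q=1$. In that case, suppose by symmetry that $Q\not\subseteq P$. Consider $b=b_0+\epsilon b_0^{1/2}vb_0^{1/2}$, where $\epsilon>0$ is small and $v$ runs through an approximate unit of $Q$. Then $\norm{b}_Q=1$. On the other hand, $v\to1$ strongly in an irreducible representation with kernel $P$, so $\norm{b}_P\to1+\epsilon$. This proves the claim, and by density we may take $b\in\dom\delta$.

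The function $t\mapsto\norm{\beta_t(b)}_P$ is Lipschitz and takes different values at $0$ and $t_1$. It therefore has a derivative $\nu\neq0$ at some $t_0\in(0,t_1)$. Put $a_0=\beta_{t_0}(b)$ and $m=\norm{a_0}_P$. Since $\norm{a_0-b_0}<1/2$, we have
\[
 \norm{a_0-a_0p}<1/2<m.
\]

Let $\psi$ range over the states of the unitization of $C/P$. If $\psi(a_0)=m$, then $\psi(\beta_t(a_0))\leq\norm{\beta_t(a_0)}_P$ with equality at $t=0$, and so $\psi(\delta(a_0))=\nu$. By compactness of the state space, there is $m'<m$ such that $\psi(a_0)\geq m'$ implies $|\psi(\delta(a_0))-\nu|\leq|\nu|/2$. Choose a rational $L$ with $L\nu>0$ and $\norm{L\delta(a_0)}\leq(m-m')/2$, and put
\[
 \mu_0=\max\{1/2,\ (m+m')/2,\ m-L\nu/2\}<m.
\]
If $\psi(a_0)\geq m'$, then $\psi(L\delta(a_0))\geq L\nu/2\geq\psi(a_0)-\mu_0$. Otherwise, $\psi(L\delta(a_0))\geq-(m-m')/2\geq\psi(a_0)-\mu_0$. Thus $L\delta(a_0)\geq a_0-\mu_0$ modulo $P$. Now take a rational $\mu\in(\mu_0,m)$, and then take $a$ close enough to $a_0$ in the graph norm.
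\end{proof}

The point of \eqref{eq:mourre} is that $e^{ina}$ pushes certain vectors to high frequencies as $n\to\infty$.

\begin{proposition}\label{prop:flow}
Let $E$ be a separable $\cst$-algebra on which $C$ acts non-degenerately by multipliers, and let $(U_t)$ be a strictly continuous unitary group in $M(E)$ that implements $\beta$. Put $D=pEp$. Consider the states $\langle\xi,\rho(\cdot)\xi\rangle$ of $D$ such that
\begin{itemize}
\item $\rho$ is an irreducible representation of $E$, and $\xi=\rho(p)\xi$ is a unit vector;
\item the primitive ideals not fixed by $\beta$ form a non-meagre subset of $\Prim\rho(C)$.
\end{itemize}
These states are covered by countably many escaping sets.
\end{proposition}

\begin{proof}
Given a test triple $(a,\mu,L)$ and a rational $\tau>0$, put
\[
 q=ap,\qquad t_n=\tau L/n,\qquad w_n=e^{ina},\qquad\Delta_n=\beta_{t_n}(w_n)-w_n.
\]
For $f$ in a countable dense subset of $Ep$ and $j\geq1$, let $S$ be the set of states $\varphi$ of $D$ with
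\begin{equation}\label{eq:S}
 \varphi\bigl((q\Delta_nf)^*(q\Delta_nf)\bigr)^{1/2}\geq1/j\qquad\text{for all }n\geq j.
\end{equation}
There are countably many such sets.

\emph{Step 1: each $S$ escapes.} Put $y_n=pw_nf\in D$, so that $qy_n=qw_nf$. We have $U_{t_n}f\to f$ and $\beta_{t_n}(q)\to q$ in norm. Hence, with error terms that tend to zero in norm,
\[
 (U_{t_n}-1)qy_n=\beta_{t_n}(q)\beta_{t_n}(w_n)U_{t_n}f-qw_nf=q\Delta_nf+o(1).
\]
For fixed $k$, we also have $(U_{t_n}-1)qe_k\to0$. Therefore
\[
 q\Delta_nf=(U_{t_n}-1)q(1-e_k)y_n+o(1).
\]
For one sufficiently large $n$ and all $\varphi\in S$, this gives $2\norm{q}\,\varphi(y_n^*(1-e_k)^2y_n)^{1/2}\geq1/(2j)$. So \ref{ES1} applies.

\emph{Step 2: the estimate \eqref{eq:mourre} holds on a subrepresentation.} Let $\rho$ and $\xi$ be as in the statement, with $\rho$ acting on $\Hil$. For each test triple, the set of $P$ that satisfy \eqref{eq:mourre} is locally closed. Indeed, the first condition is open, and the second says that $P$ contains the negative part of $L\delta(a)-a+\mu$, which lies in $C$ because $\mu>0$.

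By Lemma~\ref{lem:mourre}, these countably many sets cover a non-meagre subset of $\Prim\rho(C)$. So one of them is somewhere dense in $\Prim\rho(C)$. Being locally closed, it contains a non-empty open subset, which is the primitive ideal space of a non-zero ideal $I$ of $\rho(C)$. The kernel of the representation of $C$ on $\Hil'=\overline{I\Hil}$ is the intersection of the primitive ideals in this open set. Dropping $\rho$ from the notation and writing $d=L\delta(a)$, we obtain
\[
 m=\norm{a|_{\Hil'}}>\mu\qquad\text{and}\qquad d\geq a-\mu\ \text{ on }\Hil'.
\]

\emph{Step 3: the state belongs to one of the sets $S$.} Put $c=(m-\mu)/2$. Choose a rational $\tau>0$ with $\tau\norm{d}^2\leq c$, and then $\epsilon>0$ with $\epsilon\leq c$ and $2\epsilon<\tau c^2$. Let $\eta\in\Hil'$ be a unit vector with $\norm{a\eta-m\eta}\leq\epsilon$. The operators $d(t)=e^{-itna}de^{itna}$ satisfy
\[
 \langle\eta,d(t)\eta\rangle\geq\langle\eta,a\eta\rangle-\mu\geq c.
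\]
The unitaries $Z(t)=e^{-itna}e^{it(na+\tau d)}$ solve $Z'(t)=i\tau d(t)Z(t)$ with $Z(0)=1$. Integrating twice gives
\[
 \Bigl\|Z(1)-1-i\tau\int_0^1d(t)\,dt\Bigr\|\leq\tau^2\norm{d}^2/2\leq\tau c/2.
\]
Consequently, for all $n$,
\[
 \norm{(e^{i(na+\tau d)}-w_n)\eta}=\norm{(Z(1)-1)\eta}\geq\tau c/2.
\]
Since $\norm{n\beta_{t_n}(a)-na-\tau d}\to0$, we conclude that $\liminf_n\norm{\Delta_n\eta}\geq\tau c/2$.

Next, $\norm{[a,\Delta_n]}\leq2\norm{a-\beta_{t_n}(a)}\to0$, and so $\norm{a\Delta_n\eta}\geq m\norm{\Delta_n\eta}-2\epsilon-o(1)$. As $\norm{a-q}<\mu$, this yields
\[
 \liminf_n\norm{q\Delta_n\eta}\geq(m-\mu)\tau c/2-2\epsilon=\tau c^2-2\epsilon>0.
\]
The operators $q\Delta_n$ are uniformly bounded, and $Ep\,\xi$ is dense in $\Hil$ by irreducibility. Hence $\liminf_n\norm{q\Delta_nf\xi}>0$ for some $f$ in our countable set. This is \eqref{eq:S} for some $j$.
\end{proof}

\fix{For the rest of this section} $\cB$ is a Fell bundle over a connected group $H$, with unit algebra $A$.

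\medskip

We need the stabilization trick in a form that remembers $A$. The bundle $\cB\otimes\K$ has stable unit fibre, so it is the bundle of a twisted partial action \cite[Theorem 7.3]{Ex}. This action is global because $\cB$ is saturated. After tensoring with $\K$ once more, it is exterior equivalent to an ordinary action \cite[Theorem 3.4]{PR}. So there are an action $\alpha$ of $H$ on $A\otimes\K$ and an isomorphism
\begin{equation}\label{eq:stabilize}
 \cst(\cB)\otimes\K\cong E=(A\otimes\K)\rtimes_\alpha H
\end{equation}
that respects the multiplier actions of $A\otimes\K$, and $\alpha$ induces the given action on $\Prim(A\otimes\K)=\Prim A$. If $p=1\otimes p_0$ for a rank-one projection $p_0$, then $\cst(\cB)=pEp$.

\begin{proposition}\label{prop:group}
The pure states of $\cst(\cB)$ whose GNS representations are mobile are covered by countably many escaping sets.
\end{proposition}

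\begin{proof}
Lemma~\ref{lem:pairs} provides countably many pairs $(N,\omega)$, where $N$ is a closed subgroup of $H$ and $\omega$ is a one-parameter subgroup that normalizes $N$. For each of them, $C=(A\otimes\K)\rtimes N$ acts non-degenerately on $E$, and $p$ is full in $M(C)$. Conjugation by $\omega(t)$ defines a flow $\beta$ on $C$ that is implemented in $M(E)$. Let $\rho=\pi\rtimes U$ be the irreducible representation of $E$ that corresponds to a mobile representation of $\cst(\cB)$. By Proposition~\ref{prop:flow}, it suffices to find a pair whose flow moves a non-meagre subset of $\Prim\rho(C)$. Recall that primitive ideal spaces are Baire spaces.

Suppose \ref{M1} holds, so that some non-empty open subset of $\Prim\pi(A\otimes\K)$ has no $H$-fixed point. Stabilizers of primitive ideals are closed, because $h\mapsto\norm{\alpha_h(a)}_P$ is continuous. By Lemma~\ref{lem:pairs}(1), each point of the open set is moved by the flow of some pair $(\{1\},\omega)$. Hence one of these flows moves a non-meagre set.

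Suppose \ref{M2} holds. Then $\pi=\pi_0\otimes1$ on $\Hil_0\otimes\Hil_1$, where the image of $\pi_0$ contains $\K(\Hil_0)$ and $\Hil_1$ is infinite-dimensional. Each $U_h$ normalizes $\mathbb{B}(\Hil_0)\otimes1$, so $U_h=W_h\otimes V_h$ for projective representations $W$ and $V$, which we choose to be Borel maps into the unitary groups. Since $\rho$ is irreducible, so is $V$. By Lemma~\ref{lem:pairs}(2), there is a pair such that the unitaries $V_n$, $n\in N$, commute with one another but not with all $V_{\omega(t)}$.

Let $C_1$ be the $\cst$-algebra generated by the operators $\int_Ng(n)V_n\,dn$ for $g\in L^1(N)$. It is commutative, and its bicommutant contains every $V_n$. So $\operatorname{Ad}V_{\omega(t)}$ moves a non-empty open subset of the Hausdorff space $\Prim C_1$.

The $H$-invariant ideal $\K(\Hil_0)\otimes1$ of $\pi(A\otimes\K)$ gives rise to an ideal of $\rho(C)$, namely the closure of
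\[
 \Bigl\{\int_Nf(n)W_n\otimes V_n\,dn: f\in L^1(N,\K(\Hil_0))\Bigr\}.
\]
Pointwise multiplication by $W$ is a bijection of $L^1(N,\K(\Hil_0))$, so this ideal is $\K(\Hil_0)\otimes C_1$. Thus $\Prim C_1$ is an open subset of $\Prim\rho(C)$, on which $\beta_t$ acts as $\operatorname{Ad}V_{\omega(t)}$. It follows that $\beta$ moves a non-empty open set.
\end{proof}

\section{From absorption to isomorphism}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:absorb}]
Let $D_0$ be the image in $D$ of the kernel of $\cst(\cB)\to\cst(\cB|_F)$. By Propositions~\ref{prop:moving} and~\ref{prop:criterion} together with \ref{ES2}, the pure states of $D$ that do not vanish on $D_0$ are covered by countably many escaping sets.

The quotient $D/D_0$ is a $C_0(F)$-algebra. Its fibre over $u$ is a quotient of $\cst(\cB|_{\cG(u)})$, and $\cG(u)=u\cG$ is a connected group. A representation of this fibre is mobile for $\cB$ exactly when it is mobile for $\cB|_{\cG(u)}$. So the fibre absorbs the image of $J$, by Propositions~\ref{prop:group} and~\ref{prop:criterion} together with \ref{ES2}. By \ref{G3} and Lemma~\ref{lem:glue}, $D/D_0$ absorbs the image of $J$. Hence the pure states of $D$ that vanish on $D_0$ but not on $J$ are also covered by countably many escaping sets.

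Proposition~\ref{prop:criterion} now shows that $D$ absorbs $J$ and that $J$ is stable. If no primitive ideal is fixed, then \ref{M1} holds for every irreducible representation, and we can take $J=D=\cst(\cB)$.
\end{proof}

The last ingredient is the relative Stabilization Theorem of Ciuperca, Robert, and Santiago.

\begin{theorem}[{\cite[Theorem 2]{CRS}}]\label{thm:CRS}
Let $J$ be a $\sigma$-unital ideal of a $\cst$-algebra $D$, and let $\mathbf{Y},\mathbf{Z}$ be countably generated Hilbert $D$-modules. Every isomorphism $\mathbf{Y}/\mathbf{Y}J\to\mathbf{Z}/\mathbf{Z}J$ is induced by an isomorphism $\mathbf{Y}\oplus\ell^2(J)\to\mathbf{Z}\oplus\ell^2(J)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $J_1\subseteq D_1$ be the ideal that corresponds to $J$, so that $J_1\bX=\bX J$. All irreducible representations of $J$ and of $J_1$ are mobile. By Theorem~\ref{thm:absorb}, $D_2$ absorbs $J$ and $D_1$ absorbs $J_1$. Hence $\bX\cong D_1\otimes_{D_1}\bX$ has an orthogonal summand isomorphic to
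\[
 \ell^2(J_1)\otimes_{D_1}\bX\cong\ell^2(\bX J)\cong\ell^2(J).
\]
The last isomorphism holds because $\bX J$ is a full, countably generated Hilbert $J$-module \cite[Proposition 7.4]{La}. So we can write $\bX=\mathbf{Y}\oplus\ell^2(J)$ and $D_2=\mathbf{Z}\oplus\ell^2(J)$. Then $\bX/\bX J=\mathbf{Y}/\mathbf{Y}J$ and $D_2/J=\mathbf{Z}/\mathbf{Z}J$, and Theorem~\ref{thm:CRS} provides the lift. Conversely, a quotient of a trivial bimodule is trivial.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Stability}

For groups and Lie groupoids, we can dispense with connectedness by passing to the identity component.

\begin{corollary}\label{cor:stable}
Let $\cB$ be a Fell bundle over a locally compact group or a Lie groupoid $\cG$, and let $\cG^\circ$ be the union of the identity components of the fibres $u\cG$. If $\cG^\circ$ fixes no primitive ideal of $A$, then $\cst(\cB)$ and $\cst_r(\cB)$ are stable.

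In particular, if a Lie group acts on a separable $\cst$-algebra and no primitive ideal has an open stabilizer, then the crossed product is stable.
\end{corollary}

\begin{proof}
The groupoid $\cG^\circ$ is admissible, so $\cst(\cB|_{\cG^\circ})$ is stable. It is a closed subgroup in the first case and an open subgroupoid containing all units in the second. Either way, $\cst(\cB|_{\cG^\circ})$ acts non-degenerately on $\cst(\cB)$ by multipliers. So $M(\cst(\cB))$ contains isometries $s_1,s_2,\dots$ with $\sum_ns_ns_n^*=1$ strictly. Hence $\cst(\cB)$ and its quotients are stable.
\end{proof}

If the unit algebra is of type I, then few representations fail to be mobile.

\begin{lemma}\label{lem:typeI}
Suppose $\cG$ is admissible and $A$ is of type I. If an irreducible representation $\rho$ of $\cst(\cB)$ is not mobile, then the associated representation $\pi$ of $A$ is a finite multiple of an irreducible representation.
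\end{lemma}

\begin{proof}
Fixed points are dense in $\Prim\pi(A)$, so this space lies over the closed set $F$. Thus $\rho$ factors through $\cst(\cB|_F)$, and hence through a single fibre. By \eqref{eq:stabilize} and irreducibility, each non-zero invariant ideal of $\pi(A)$ acts non-degenerately. In particular, any two non-empty open invariant subsets of $\Prim\pi(A)$ meet.

There is a non-empty open Hausdorff subset $O\subseteq\Prim\pi(A)$ \cite[4.4.5]{Dix}. If $O$ contained disjoint non-empty open sets $O_1$ and $O_2$, then their saturations would meet in an open set. That set would contain a fixed point, which would have to lie in $O_1\cap O_2$. So $O$ is a single point, and this point is fixed. The corresponding ideal is elementary and invariant, so it acts non-degenerately. Thus $\pi$ is a multiple of an irreducible representation whose image contains the compact operators. The multiplicity is finite because \ref{M2} fails.
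\end{proof}

The next result applies in particular to twisted groupoid $\cst$-algebras, and to twisted crossed products of arbitrary separable commutative $\cst$-algebras by connected groups.

\begin{corollary}\label{cor:findim}
Suppose $\cG$ is admissible and all irreducible representations of $A$ are finite-dimensional. Then an irreducible representation of $\cst(\cB)$ is mobile if and only if it is infinite-dimensional. A subquotient of $\cst(\cB)$ is stable if and only if it has no non-zero finite-dimensional representation.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:typeI}, infinite-dimensional irreducible representations are mobile. A finite-dimensional one cannot be mobile, since its image would then be stable by Theorem~\ref{thm:absorb}. The same theorem shows that a subquotient without finite-dimensional representations is stable, and the converse holds for every $\cst$-algebra.
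\end{proof}

\subsection{The imprimitivity Fell bundle}

We can now identify the $\cst$-algebra in Theorem~\ref{thm:motivation} up to isomorphism. The hypotheses concern only the space $X$, and $\cH$ need not be admissible.

\begin{corollary}\label{cor:imprim}
Let $\cB$ be a Fell bundle over $\cH$, and let $X$ be a principal $\cH$-space with open, surjective anchor map $\sigma$. Write $Xu=\sigma^{-1}(u)$, and assume that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item each $Xu$ is connected;
\item $X$ has a basis of open sets $O$ for which every $O\cap Xu$ is connected or empty; and
\item no $Xu$ is a single $\cH(u)$-orbit.
\end{enumerate}
Let $\cA$ be any Fell bundle over $X\times_\cH X\op$ that is equivalent to $\cB$ by an equivalence over $X$, such as $\K(\cM_\cB)$. Then
\[
 \cst(\cA)\cong\cst(\cB)\otimes\K\qquad\text{and}\qquad\cst_r(\cA)\cong\cst_r(\cB)\otimes\K.
\]
\end{corollary}

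\begin{proof}
The groupoid $\cG=X\times_\cH X\op$ has a Haar system \cite{Wi}, and we may use any one. The map $y\mapsto[x,y\op]$ identifies $X\sigma(x)$ with the fibre of $\cG$ over $[x,x\op]$. So (1) gives \ref{G1}, and (3) says that $F$ is empty.

For \ref{G2}, let $O$ be as in (2), and let $V=\{[x,y\op]:x,y\in O,\ \sigma(x)=\sigma(y)\}$. Such sets are open and contain a neighbourhood basis at each unit. A slice of $V$ is a union of sets $\{[x,y\op]:y\in O\cap X\sigma(x)\}$, where $x\in O$ varies within one $\cH$-orbit. These sets are connected and all contain the same unit, so the slice is connected.

By Theorem~\ref{thm:absorb}, $\cst(\cA)$ and $\cst_r(\cA)$ are stable. They are Morita equivalent to $\cst(\cB)$ and $\cst_r(\cB)$ by \cite[Theorem 6.4]{MW} and \cite[Theorem 14]{SW2}, respectively. Now apply \cite{BGR}.
\end{proof}

It is not enough to assume that the fibres $Xu$ have no isolated points. The following example uses a construction of Dranishnikov \cite{Dra}.

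\begin{example}\label{ex:profinite}
Let $K=\prod_{i\geq1}\Z/2$ act antipodally in each coordinate on $X=\prod_{i\geq1}S^{2^i}$. Regard $Y=X/K$ as a groupoid consisting of units. Then $X$ is a principal $Y$-space whose fibres are Cantor sets, and its imprimitivity groupoid is $X\rtimes K$. This groupoid has no fixed units. Its $\cst$-algebra is $\K(\mathbf{E})$, where $\mathbf{E}=\bigoplus_S\Gamma(Y;L_S)$. Here $S$ runs through the finite sets of positive integers, and $L_S$ is the complex line bundle associated with the corresponding character of $K$.

If $\K(\mathbf{E})$ were stable, then we would have $\mathbf{E}\cong\ell^2(C(Y))$. So some section of pointwise norm one would be almost orthogonal to the trivial summand $L_\emptyset$. After truncating, we would obtain a nowhere vanishing section of $\bigoplus_{\emptyset\neq S\subseteq\{1,\dots,k\}}L_S$ for some $k$. Over $\prod_{i\leq k}\R\mathrm{P}^{2^i}$, the top Stiefel--Whitney class of this bundle is
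\[
 \prod_{S\neq\emptyset}\Bigl(\sum_{i\in S}x_i\Bigr)^2\in\mathbb{F}_2[x_1,\dots,x_k]/(x_i^{2^i+1}:i\leq k).
\]
In the lexicographic order with $x_k>\dots>x_1$, the leading monomial of this product is $\prod_ix_i^{2^i}$, which is non-zero in the quotient. So no such section exists, and $\K(\mathbf{E})$ is not stable.
\end{example}

\subsection{Connected groups}

For a connected group $H$, Corollary~\ref{cor:findim} extends Green's dichotomy from the simple subquotients of $\cst(H)$ to a criterion for all subquotients. The Isomorphism Theorem also becomes explicit.

\begin{corollary}\label{cor:groups}
Let $H_1$ and $H_2$ be connected locally compact groups. A $\cst(H_1)$--$\cst(H_2)$-imprimitivity bimodule $\bX$ comes from an isomorphism if and only if induction by $\bX$ preserves the dimension of every irreducible representation.
\end{corollary}

\begin{proof}
The condition is clearly necessary, so assume that it holds. By Corollary~\ref{cor:findim}, the ideal $J$ of Theorem~\ref{thm:iso} is the common kernel of the finite-dimensional representations of $\cst(H_2)$.

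By the Freudenthal--Weil Theorem \cite[16.4.6]{Dix}, the quotient of $H_2$ by the common kernel of its finite-dimensional unitary representations is $\R^n\times K$ with $K$ compact. Hence
\[
 \cst(H_2)/J\cong\bigoplus\nolimits_{\tau\in\widehat K}C_0(\R^n,\mathrm{M}_{\dim\tau}(\mathbb{C})).
\]
A Hilbert module over the summand for $\tau$ is determined by a continuous field of Hilbert spaces over $\R^n$. In the case of $\bX/\bX J$, the fibres of this field are the spaces of the induced representations, so they all have dimension $\dim\tau$. The field is therefore a vector bundle of that rank, and it is trivial because $\R^n$ is contractible. So $\bX/\bX J$ is trivial, and Theorem~\ref{thm:iso} applies.
\end{proof}

\begin{remark}
I do not know whether \ref{G2} or \ref{G3} can be dropped when \ref{G1} holds. The former is used only in Lemma~\ref{lem:stripes}, and the latter only to apply Lemma~\ref{lem:glue}. Non-Hausdorff groupoids and singular foliations, which are covered in \cite{HS,DS} for scalar coefficients, are not treated here.
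\end{remark}

\appendix

\section{Projective representations of connected groups}

A projective representation of $H$ is a continuous homomorphism $V$ into the projective unitary group of a separable Hilbert space, and $\ker V$ is the set of $h$ for which $V_h$ is scalar. Whether $V_h$ and $V_{h'}$ commute \emph{as unitaries} does not depend on the choice of representatives, and it is a closed condition on $(h,h')$.

We use two standard facts \cite[Chapter IV]{MZ}. A connected locally compact group has arbitrarily small compact normal subgroups with Lie quotients, and one-parameter subgroups of these quotients lift.

\begin{lemma}\label{lem:pairs}
Let $H$ be a connected locally compact group. There is a countable family of pairs $(N,\omega)$, where $N\subseteq H$ is a closed subgroup and $\omega\colon\R\to H$ is a one-parameter subgroup that normalizes $N$, with the following properties.
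\begin{enumerate}[label=\textup{(\arabic*)}]
\item The $\omega$ for which $(\{1\},\omega)$ is in the family generate a dense subgroup of $H$.
\item For each infinite-dimensional irreducible projective representation $V$ of $H$, there is a pair in the family such that the unitaries $V_n$, $n\in N$, commute with one another but not with all $V_{\omega(t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose compact normal subgroups $K_j$ decreasing to $\{1\}$ such that each $H/K_j$ is a Lie group. For (1), lift the one-parameter subgroups given by a basis of the Lie algebra of each $H/K_j$. The subgroup that they generate maps onto every $H/K_j$, so it is dense.

For (2), note that $V$ comes from an irreducible unitary representation of a connected locally compact extension of $H$ by the circle. A sufficiently small compact normal subgroup of this extension fixes a non-zero vector, so it acts trivially. Thus $H/\ker V$ is a Lie group, and so $K_j\subseteq\ker V$ for some $j$. It therefore suffices to find a finite family for each $H/K_j$, and then to take preimages and lifts. So assume that $H$ is a Lie group, with Lie algebra $\mathfrak h$.

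A subalgebra $\mathfrak n$ and an element $T$ that normalizes it determine a pair: $N$ is the closure of the analytic subgroup of $\mathfrak n$, and $\omega(t)=\exp(tT)$. Write the radical of $\mathfrak h$ as
\[
 0=\mathfrak r_0\subset\dots\subset\mathfrak r_l=\mathfrak r,\qquad\mathfrak r_i=\mathfrak r_{i-1}\oplus\R T_i,\qquad[T_i,\mathfrak r_{i-1}]\subseteq\mathfrak r_{i-1}.
\]
We take the following pairs:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(\mathfrak r_{i-1},T_i)$ for $1\leq i\leq l$;
\item $(\mathfrak r,T)$ for $T$ in a basis of $\mathfrak h$;
\item for each non-compact simple ideal of a Levi subalgebra, one pair $(\R Y,T)$ inside it with $[T,Y]=Y\neq0$.
\end{enumerate}
Suppose that $V$ is irreducible and that none of these pairs is as in (2). We show that $V$ is finite-dimensional.

The unitaries along a one-parameter subgroup commute, because any two rational parameters lie in a common cyclic group. By induction over the pairs (a), the unitaries along the analytic subgroup of $\mathfrak r$ commute. By (b), they commute with all $V_h$, so they are scalars.

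For a pair in (c), $V_{\exp(t'Y)}$ commutes with $V_{\exp(tT)}$. Thus $V_{\exp(t'Y)}$ and $V_{\exp(e^tt'Y)}$ agree up to a scalar. Letting $t\to-\infty$, we see that $Y$ lies in the Lie algebra of $\ker V$. That Lie algebra is an ideal, so it contains the whole simple ideal in question.

It follows that the Lie algebra of $H/\ker V$ is compact semisimple or zero. By Weyl's Theorem, $H/\ker V$ is compact, and so $V$ is finite-dimensional.
\end{proof}

\end{document}
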